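\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\Rh{\widehat{\mathbb{R}}^d}
\def\X{\mathcal{X}}
\def\A{\mathcal{A}}
\def\Pc{\mathcal{P}}
\def\IF{I_F}
\def\osc{\operatorname{osc}}
\def\eps{\epsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{Large deviations of convex M-estimators\\ without exponential moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Least squares, quantile regression, many maximum likelihood estimators and the sample average approximation of a stochastic program all minimise an average of i.i.d.\ random convex functions. For a scalar parameter, the large deviations of the minimiser follow from Cram\'er's theorem with no integrability assumption. For a vector parameter, the known Large Deviation Principles (LDPs) require exponential moments. We ask how far that requirement can be relaxed.

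We prove that if the local oscillation of the gradient of the loss has finite moments of all orders, then the empirical risk satisfies the LDP as a random convex function in the Attouch-Wets topology. Barring ties, so does its minimiser, with an explicit rate function. No single moment suffices: for every $p$ there is a regression on two covariates with finite $p$th moments whose least squares estimator satisfies no LDP. In contrast, the minimum value of a non-negative convex risk satisfies the LDP for every distribution and in every dimension.
\end{abstract}

\section{Introduction}

Estimators defined by convex minimisation are used throughout statistics, machine learning and operations research. Convexity makes their typical behaviour unusually simple, as consistency and asymptotic normality hold under little more than the moment conditions needed to state them \cite{Haberman,Niemiro}. The probability of a gross error is the subject of large deviation theory \cite{DZ}, and there the corresponding picture has been missing.

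To fix notation, let $X,X_1,X_2,\ldots$ be i.i.d.\ with law $\mu$ on a measurable space $E$. Let the loss $f:\R^d\times E\to\R$ be convex in its first argument and measurable in its second. The empirical risk is
\begin{align*}
F_n(\theta)=\frac1n\sum_{i=1}^n f(\theta,X_i)\quad\text{for }\theta\in\R^d,
\end{align*}
and an M-estimator $\hat\theta_n$ is a measurable choice of minimiser of $F_n$. Write $f'(\theta,x;v)$ for the one-sided derivative of $f(\cdot,x)$ at $\theta$ in the direction $v$. At a minimiser no direction is one of descent, so Chernoff's bound suggests that $\hat\theta_n$ is found near $\theta$ with probability roughly $\exp(-n\Psi(\theta))$, where
\begin{align}\label{eq:Psi}
\Psi(\theta)=-\inf_{v\in\R^d}\log E\exp\big(f'(\theta,X;v)\big).
\end{align}

In two classical cases this prediction needs no moments at all. If $d=1$, then $\hat\theta_n$ exceeds a given value essentially when a sum of i.i.d.\ derivatives is negative, so Cram\'er's theorem applies directly \cite{Sievers,KK}. If $f(\theta,x)=|\theta-x|^2/2$, then $\hat\theta_n$ is the sample mean, $\Psi$ is Cram\'er's rate function, and the weak LDP holds for every law on $\R^d$ \cite{BZ}.

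For general losses with $d\geq2$, the closest work is that of Arcones \cite{Arcones}, who obtained LDPs for M-estimators under exponential integrability assumptions. The LDP of Jaffe and Santoro \cite{JS} for Bures-Wasserstein barycenters assumes all exponential moments. The classical exponential bounds for solutions and optimal values of stochastic programs \cite{KKW,DCB,SDR} also assume finite moment generating functions. Such assumptions fail for Poisson regression with Gaussian covariates, and for least squares with exponentially distributed ones. Does a convex M-estimator always satisfy the LDP and, if not, which moments does it need? To our knowledge this has been open even for least squares. We show that it does not always do so, that polynomial moments of all orders suffice, and that no single one does.

The approach comes from Duffy and Williamson \cite{DW}, who studied the empirical moment generating function of a real random variable. They treat the whole function as one random point in a space of convex functions with the Attouch-Wets topology. Compactness of that space takes the place of exponential tightness, a local base of convex sets gives the LDP, and statistics of the function are then handled by contraction. Heavy tails are accommodated because limits are allowed to be infinite on part of the space.

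We apply this scheme to $F_n$. The obstacle is that for $d\geq2$ the topology has no convex local base. Our substitute is to cover a neighbourhood by convex sets whose number is polynomial in the oscillation of the gradient. Polynomial moments of all orders make that number sub-exponential in $n$. For the minimum value, Helly's theorem replaces the covering and no moments are needed.

\section{A compact space of convex functions}

A sequence $\{Y_n\}$ satisfies the LDP with a lower semicontinuous rate function $I$ if, for all open $G$ and closed $C$,
\begin{align*}
\liminf_{n\to\infty}\frac1n\log P(Y_n\in G)\geq-\inf_G I
\quad\text{and}\quad
\limsup_{n\to\infty}\frac1n\log P(Y_n\in C)\leq-\inf_C I.
\end{align*}
It satisfies the weak LDP if the second bound is only required for compact $C$. On a compact space, the second bound follows if every point $y$ has, for each $a<I(y)$, a neighbourhood $V$ with $\limsup n^{-1}\log P(Y_n\in V)\leq -a$.

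Let $B_R$ be the closed Euclidean ball of radius $R$ about the origin. One extreme observation can send the values of $F_n$ to infinity while leaving its minimiser in place, so we discard additive constants. Let $\X_0$ be the set of proper lower semicontinuous convex functions on $\R^d$, with two functions identified if they differ by a constant. For $g\in\X_0$, the proximal map is
\begin{align*}
P_g(z)=\operatorname*{argmin}_{\theta\in\R^d}\Big(g(\theta)+\tfrac12|\theta-z|^2\Big).
\end{align*}
We use two standard facts.
\begin{itemize}
\item[(F1)] The map $P_g$ is $1$-Lipschitz, it determines $g$, and its fixed points are the minimisers of $g$. The vector $z-P_g(z)$ is a subgradient of $g$ at $P_g(z)$. A pointwise limit of proximal maps is a proximal map \cite{Moreau}.
\item[(F2)] $P_{g_k}\to P_g$ pointwise if and only if the additive constants can be chosen so that $g_k\to g$ in the Attouch-Wets topology. On $\R^d$ the latter means that, for every $\theta$, $\liminf g_k(\theta_k)\geq g(\theta)$ whenever $\theta_k\to\theta$, and $g_k(\theta_k)\to g(\theta)$ for some such sequence. This is Attouch's theorem; see \cite[Chapter 7 and Theorems 12.32, 12.35]{RW}.
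\end{itemize}

We give $\X_0$ the topology of pointwise convergence of proximal maps. By (F1) and the Arzel\`a-Ascoli theorem, it is metrizable and the sets $\{g:|P_g(0)|\leq r\}$ are compact. The one-point compactification $\X=\X_0\cup\{\dagger\}$ is therefore a compact metrizable space, and $g_k\to\dagger$ means $|P_{g_k}(0)|\to\infty$. Locally uniform convergence of finite convex functions implies convergence in $\X$.

The estimator takes values in the one-point compactification $\Rh=\R^d\cup\{\infty\}$, with $\hat\theta_n=\infty$ when $F_n$ has no minimiser.

\section{Statement of Main Results}

All proofs are given in Section \ref{sec:proofs}. Let $H(\nu|\mu)$ denote relative entropy and write $\nu(\phi)=\int\phi\,d\nu$.

\begin{definition}
Let $\Pc$ be the convex set of probability measures $\nu$ on $E$ such that $H(\nu|\mu)<\infty$ and $f(\theta,\cdot)$ is $\nu$-integrable for every $\theta$. For $\nu\in\Pc$, the risk under $\nu$ is the finite convex function $F_\nu(\theta)=\nu(f(\theta,\cdot))$.
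\end{definition}

The law $\mu$ itself need not belong to $\Pc$.

\begin{definition}
For a finite convex function $h$, let $\osc_R(h)$ be the diameter of the set of all subgradients of $h$ at points of $B_R$. Condition {\rm(M)} holds if for every $R$ there is a measurable $D_R:E\to[0,\infty)$ such that
\begin{align*}
\osc_R(f(\cdot,x))\leq D_R(x)\text{ for all }x,
\quad\text{and}\quad
E\big(D_R(X)^p\big)<\infty\text{ for all }p<\infty.
\end{align*}
\end{definition}

Condition (M) is unaffected by adding a random affine function to the loss. For least squares, it places no restriction on the response.

\begin{theorem}[LDP for the empirical risk]\label{thm:F}
If $d=1$ or {\rm(M)} holds, then $\{F_n\}$ satisfies the LDP in $\X$ with rate function
\begin{align*}
\IF(g)=\sup_{U\ni g}\ \inf\{H(\nu|\mu):\nu\in\Pc,\ F_\nu\in U\},
\end{align*}
where the supremum is over open neighbourhoods of $g$.
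\end{theorem}

A result about $\hat\theta_n$ needs some hypothesis on ties, since otherwise its law depends on how they are broken. Either of the following will do.
\begin{itemize}
\item[(U1)] For all $\theta\neq\theta'$, the probability that $f(\cdot,X)$ is affine on the segment $[\theta,\theta']$ is zero.
\item[(U2)] Every $\theta\in\R^d$ is the unique minimiser of $F_\nu$ for some $\nu\in\Pc$.
\end{itemize}

\begin{theorem}[LDP for M-estimators]\label{thm:M}
Assume that $d=1$ or {\rm(M)} holds, and that {\rm(U1)} or {\rm(U2)} holds. Then $\{\hat\theta_n\}$ satisfies the LDP in $\Rh$ with rate function
\begin{align*}
I(\theta)&=\sup_{\eps>0}\ \inf_{|\theta'-\theta|<\eps}\Psi(\theta')\quad\text{for }\theta\in\R^d,\\
I(\infty)&=\sup_{R>0}\ \inf\{H(\nu|\mu):\nu\in\Pc,\ F_\nu\text{ has no minimiser in }B_R\}.
\end{align*}
\end{theorem}

In particular, the weak LDP holds on $\R^d$, and the upper bound extends to all closed subsets of $\R^d$ when $I(\infty)=\infty$. That extension is false in general, even for the sample mean \cite{Dinwoodie}.

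The next result shows that (M) cannot be replaced by a moment of any fixed order, already for $d=2$.

\begin{theorem}[Failure of the LDP for least squares]\label{thm:fail}
For every $p\in[1,\infty)$ there is a law of $(X,Y)\in\R^2\times\R$ with $E|X|^p<\infty$ and $Y$ sub-Gaussian, for which the loss $(\theta\cdot X-Y)^2$ satisfies {\rm(U2)}, but $\{\hat\theta_n\}$ does not satisfy the weak LDP with any rate function.
\end{theorem}

The minimum value behaves better than the minimiser. For a non-empty closed convex set $\Theta\subset\R^d$, put
\begin{align*}
V_n=\inf_{\theta\in\Theta}F_n(\theta)\quad\text{and}\quad V(\nu)=\inf_{\theta\in\Theta}F_\nu(\theta).
\end{align*}

\begin{theorem}[LDP for optimal values]\label{thm:V}
If $f\geq0$, then for every $d$, $\mu$ and $\Theta$, the sequence $\{V_n\}$ satisfies the LDP in $[0,\infty]$ with rate function
\begin{align*}
J(c)=\sup_{G\ni c}\ \inf\{H(\nu|\mu):\nu\in\Pc,\ V(\nu)\in G\},
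\end{align*}
where the supremum is over open neighbourhoods of $c$.
\end{theorem}

\section{The Empirical Risk as a Random Function}\label{sec:risk}

\subsection{Linear classes}

Lower bounds come from a change of measure. Upper bounds come from convex sets of functions of the following kind.

\begin{definition}
A linear class is the set of all finite convex functions $h$ on $\R^d$ that satisfy a given family of inequalities, each of the form $\sum_{i=1}^k\alpha_ih(\theta_i)\leq\beta$.
\end{definition}

In \cite{DW}, convex sets are treated by super-additivity. We use instead a version of Csisz\'ar's inequality \cite{Csiszar}, which identifies the rate at the same time.

\begin{lemma}[Entropy bounds]\label{lem:entropy}
\begin{enumerate}
\item If $\nu\in\Pc$ and the sets $A_n\subset E^n$ satisfy $\nu^{\otimes n}(A_n)\to1$, then $\liminf n^{-1}\log\mu^{\otimes n}(A_n)\geq-H(\nu|\mu)$.
\item For every linear class $\A$ and every $n$,
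\begin{align*}
P(F_n\in\A)\leq\exp\big(-n\inf\{H(\nu|\mu):\nu\in\Pc,\ F_\nu\in\A\}\big).
\end{align*}
\end{enumerate}
\end{lemma}

\subsection{Convex covers}

To see that no convex local base exists when $d=2$, consider
\begin{align*}
h_k^\pm(\theta)=k^4\big(\theta_2\pm(\theta_1-1)/k\big)^2 .
\end{align*}
Both sequences converge to the function that is $0$ on the axis $\{\theta_2=0\}$ and $+\infty$ elsewhere. Their average is $k^4\theta_2^2+k^2(\theta_1-1)^2$, whose limit is finite only at $(1,0)$. Two steep and nearly parallel valleys can thus create a constraint that neither imposes alone. The steepness is essential, and the next result measures its effect.

\begin{proposition}[Convex covers]\label{prop:cover}
Let $U$ be a neighbourhood of $g\in\X$. There are a neighbourhood $V$ of $g$ and constants $R,C,m$ such that, for every $D\geq1$, the finite convex functions $h\in V$ with $\osc_R(h)\leq D$ are covered by at most $CD^m$ linear classes contained in $U$. If $d=1$, then $V$ can be chosen so that all of its finite convex functions are covered by at most two linear classes contained in $U$.
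\end{proposition}

Theorem \ref{thm:F} follows by taking $D=e^{\gamma n}$ with $\gamma$ small.

\section{From the Risk to its Minimiser}\label{sec:min}

\begin{definition}
If $g\in\X_0$ has a minimiser, let $M(g)$ be the closure in $\Rh$ of its set of minimisers. For all other $g\in\X$, including $\dagger$, let $M(g)=\{\infty\}$.
\end{definition}

Thus $M(g)$ is never empty and $\hat\theta_n\in M(F_n)$. Although $M$ is set-valued, it has enough continuity for a contraction argument.

\begin{lemma}[Closed graph]\label{lem:graph}
The set $\{(g,\theta):\theta\in M(g)\}$ is closed in $\X\times\Rh$. Consequently, $\{g:M(g)\subset G\}$ is open for every open $G\subset\Rh$.
\end{lemma}

The hypotheses on ties are used only in the following result.

\begin{proposition}[Breaking ties]\label{prop:ties}
Assume {\rm(U1)} or {\rm(U2)}. If $G\subset\Rh$ is open, $M(g)\cap G\neq\emptyset$ and $\IF(g)<a$, then there is $\nu\in\Pc$ with $M(F_\nu)\subset G$ and $H(\nu|\mu)<a$.
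\end{proposition}

It remains to relate the contracted rate function to \eqref{eq:Psi}.

\begin{proposition}[Characterization of the rate function]\label{prop:rate}
Assume {\rm(U1)} or {\rm(U2)}. Then the function $I$ of Theorem \ref{thm:M} satisfies
\begin{align*}
I(\theta)=\inf\{\IF(g):\theta\in M(g)\}\quad\text{for all }\theta\in\Rh.
\end{align*}
\end{proposition}

\section{Examples}\label{sec:examples}

For regression with covariates $X\in\R^d$ and response $Y$, the table lists conditions that imply (M). Adding a finite convex penalty, such as that of the lasso, changes nothing.

\begin{center}
\begin{tabular}{|l|l|}\hline
Loss & Sufficient for (M)\\ \hline
Least squares & $E|X|^p<\infty$ for all $p$\\ \hline
Quantile, Huber, logistic & $E|X|^p<\infty$ for all $p$\\ \hline
Poisson, $e^{\theta\cdot X}-Y\theta\cdot X$ & $Ee^{t|X|}<\infty$ for all $t$\\ \hline
Exponential, $e^{-Y\theta\cdot X}$ with $Y=\pm1$ & $Ee^{t|X|}<\infty$ for all $t$\\ \hline
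\end{tabular}
\end{center}

Condition (U1) holds if the loss is a strictly convex function of $\theta\cdot X$ and $P(v\cdot X=0)=0$ for all $v\neq0$. Condition (U2) holds for least squares, quantile and Huber regression if $X$ is not confined to a proper subspace and $Y$ has an everywhere positive conditional density. To see this, condition the residual $Y-\theta\cdot X$ to lie in $(-1,1)$ and reweight its two signs so that the conditional mean of the gradient vanishes. Then restrict $X$ to a large set on which it and the weights are bounded.

The rate function can be found explicitly for the exponential loss of boosting when $Z=YX$ is Gaussian, with mean $m\neq0$ and non-singular covariance $\Sigma$. For $\theta\neq0$, put $W=\theta\cdot Z$. Conditioning on $W$ and letting $W\to-\infty$ shows that $E\exp(-(v\cdot Z)e^{-W})$ is finite only when $v=-t\theta$ with $t\geq0$. Hence
\begin{align*}
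I(\theta)=\Psi(\theta)=-\inf_{t\geq0}\log E\exp\big(tWe^{-W}\big)\quad\text{for }\theta\neq0,
\end{align*}
the right hand side being continuous there. It vanishes exactly when $E(We^{-W})\geq0$, that is, on the ellipsoid $\{\theta\cdot\Sigma\theta\leq\theta\cdot m\}$. So $I$ has many zeros, as the rate functions of \cite{DW} can. Also $I(0)=0$ while $\Psi(0)=m\cdot\Sigma^{-1}m/2$, which shows that the regularisation in Theorem \ref{thm:M} is needed.

The law in Theorem \ref{thm:fail} is built from the valleys of Section \ref{sec:risk}. Rare observations are divided among exponentially many clusters, and two from the same cluster pull the estimator sideways. In a sample where one pair suffices, the first member of the pair may fall in any cluster. A much larger sample needs many such observations, all from essentially one cluster, and each must pay for landing there. The exponential rate therefore oscillates with $n$.

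\section{Estimating the Optimal Value}\label{sec:value}

The event $\{V_n\geq c\}$ says that $F_n$ lies in a linear class. The event $\{V_n<c\}$ is a union over a possibly unbounded set of parameters, and we control it by showing that a near-minimiser can be reconstructed from $d$ observations and $d$ integers. The use of Helly's theorem to select $d$ constraints is familiar from scenario optimisation \cite{CC}, and the ensuing union bound is the sample compression argument of Littlestone and Warmuth \cite{LW}.

\begin{proposition}[Lower tail]\label{prop:helly}
If $f\geq0$, then for all $c,\eps>0$ and $n>d$,
\begin{align*}
P(V_n<c)\leq n^d\Big(\frac{nc}{\eps}+2\Big)^d\,
\sup_{\theta\in\Theta}P\Big(\sum_{i=1}^{n-d}f(\theta,X_i)\leq n(c+\eps)\Big).
\end{align*}
\end{proposition}

For the LDP lower bound we need consistency, without assuming that a minimiser exists.

\begin{lemma}[Strong law]\label{lem:lln}
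If $f\geq0$ and the observations are i.i.d.\ with law $\nu\in\Pc$, then $V_n\to V(\nu)$ almost surely.
\end{lemma}

For $f(\theta,x)=(1-\theta\cdot x)^2$ and $\Theta=\R^d$, the value $V_n$ is a monotone function of Hotelling's statistic. Its lower tail is then the self-normalized large deviation probability studied by Shao \cite{Shao} for $d=1$ and by Dembo and Shao \cite{DS} for general $d$. Theorem \ref{thm:V} shows that the freedom from moment conditions found in \cite{Shao} is shared by all non-negative convex losses. It applies, for example, to the residual sum of squares in any linear regression, including that of Theorem \ref{thm:fail}.

\section{Proofs}\label{sec:proofs}

We use the variational inequality
\begin{align}\label{eq:DV}
H(\nu|\mu)\geq\nu(\phi)-\log\mu(e^\phi)\quad\text{for $\nu$-integrable }\phi.
\end{align}
We also use a truncation. For integers $R,j\geq1$, choose constants $c_{R,j}$, increasing in $j$, that $\sup_{\theta\in B_R}|f(\theta,X)|$ exceeds with probability at most $2^{-R-j}$. Let $E_j$ be the set of $x$ with $\sup_{\theta\in B_R}|f(\theta,x)|\leq c_{R,j}$ for all $R$. These sets increase and $\mu(E_j)\to1$. Every law that has finite relative entropy and is carried by some $E_j$ lies in $\Pc$.

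Finally, if the observations have law $\nu\in\Pc$, then almost surely
\begin{align}\label{eq:ulln}
F_n\to F_\nu\text{ uniformly on bounded sets.}
\end{align}
This follows from the strong law on a countable dense set and \cite[Theorem 10.8]{Rock}.

\subsection*{Section \ref{sec:risk}}

\begin{proof}[{\bf Lemma \ref{lem:entropy}. Entropy bounds}]
The data processing inequality gives
\begin{align*}
nH(\nu|\mu)\geq-\nu^{\otimes n}(A_n)\log\mu^{\otimes n}(A_n)-\log2,
\end{align*}
which proves the first statement.

For the second, let $A$ be the event that $F_n\in\A$ and $X_1,\ldots,X_n\in E_j$, and suppose that $P(A)>0$. By symmetry, all the $X_i$ have the same conditional law $\nu$ given $A$. Their joint conditional law has entropy $-\log P(A)$ relative to $\mu^{\otimes n}$. Entropy relative to a product measure dominates the sum of the marginal entropies, so $nH(\nu|\mu)\leq-\log P(A)$. As $\nu$ is carried by $E_j$, it lies in $\Pc$. Moreover $F_\nu(\theta)=E(F_n(\theta)|A)$, so $F_\nu$ inherits every inequality that defines $\A$. The stated bound therefore holds for $P(A)$, and we let $j\to\infty$.
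\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:cover}. Convex covers}]
We begin with a rounding estimate. Let $\Phi$ be finite and convex, $p\in B_{R-1}$ and $\sqrt d\,\delta\leq1$. Then there is $q\in\delta\mathbb Z^d$ with
\begin{align}\label{eq:round}
|q-p|\leq\sqrt d\,\delta\quad\text{and}\quad\Phi(q)\leq\Phi(p)+\sqrt d\,\delta\,\osc_R(\Phi).
\end{align}
Indeed, let $\xi$ be a subgradient at $p$. The point $p$ is a convex combination of the vertices of a grid cube, so one of those vertices $q$ has $\xi\cdot(q-p)\leq0$. If $\xi'$ is a subgradient at $q$, then
\begin{align*}
\Phi(q)-\Phi(p)\leq\xi'\cdot(q-p)\leq(\xi'-\xi)\cdot(q-p).
\end{align*}

Write $\Phi_z^h(\theta)=h(\theta)+|\theta-z|^2/2$, so that $\osc_R(\Phi^h_z)\leq\osc_R(h)+2R$. If $p$ minimises $\Phi_z^h$ over a convex set, then strong convexity gives
\begin{align}\label{eq:strong}
\Phi_z^h(\theta)\geq\Phi_z^h(p)+\tfrac12|\theta-p|^2\quad\text{for all $\theta$ in that set.}
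\end{align}

Suppose first that $g\in\X_0$. Choose $z_1,\ldots,z_k$ and $\eps\in(0,1)$ so that $U$ contains every $h\in\X_0$ with $\max_j|P_h(z_j)-P_g(z_j)|\leq3\eps$. Let $V$ be the set on which this maximum is less than $\eps$. Put $R=\max_j|P_g(z_j)|+2$, and define $\delta$ by $\sqrt d\,\delta(D+2R)=\eps^2/2$. For each tuple $q=(q_1,\ldots,q_k)$ of points of $\delta\mathbb Z^d$ with $|q_j-P_g(z_j)|\leq2\eps$ for all $j$, consider the linear class
\begin{align*}
\A_q=\big\{h:\Phi^h_{z_j}(q_j)\leq\Phi^h_{z_j}(\theta)+\eps^2/2\text{ for all }\theta\in\R^d\text{ and }j\leq k\big\}.
\end{align*}
There are at most $CD^{dk}$ such tuples, with $C$ independent of $D$. If $h\in\A_q$, then $|P_h(z_j)-q_j|\leq\eps$ by \eqref{eq:strong}, so $\A_q\subset U$. If $h\in V$ is finite with $\osc_R(h)\leq D$, then applying \eqref{eq:round} to $\Phi^h_{z_j}$ at $p=P_h(z_j)$, for each $j$, places $h$ in some $\A_q$.

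Now suppose that $g=\dagger$. Choose $r\geq1$ so that $U$ contains every $h$ with $|P_h(0)|>r$. Let $V=\{\dagger\}\cup\{h:|P_h(0)|>3r\}$ and $R=3r+1$, and define $\delta$ by $\sqrt d\,\delta(D+2R)=1$. For $q\in\delta\mathbb Z^d\cap B_R$, let
\begin{align*}
\A_q=\big\{h:\Phi_0^h(q)+1\leq\Phi_0^h(\theta)\text{ for all }\theta\in B_r\big\}.
\end{align*}
There are at most $CD^d$ of these classes. Their members have $P_h(0)\notin B_r$ and so lie in $U$. If $h\in V$ is finite, the minimiser $p$ of $\Phi_0^h$ over $B_{3r}$ has $|p|=3r$, so \eqref{eq:strong} gives $\Phi_0^h\geq\Phi_0^h(p)+2$ on $B_r$. If also $\osc_R(h)\leq D$, then \eqref{eq:round} places $h$ in some $\A_q$.

Finally, let $d=1$. For finite $h$, the condition $P_h(z)\geq\alpha$ holds if and only if $\Phi_z^h(\alpha)\leq\Phi_z^h(\theta)$ for all $\theta\leq\alpha$. It therefore defines a linear class, as does $P_h(z)\leq\alpha$. For $g\in\X_0$, use the single class $\{h:\max_j|P_h(z_j)-P_g(z_j)|\leq\eps\}$. For $g=\dagger$, use $\{h:P_h(0)\geq3r\}$ and $\{h:P_h(0)\leq-3r\}$.
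\end{proof}

\begin{proof}[{\bf Theorem \ref{thm:F}. LDP for the empirical risk}]
The function $\IF$ is lower semicontinuous by construction. If $U$ is open and $F_\nu\in U$, then \eqref{eq:ulln} and the first part of Lemma \ref{lem:entropy} give $\liminf n^{-1}\log P(F_n\in U)\geq-H(\nu|\mu)$. Optimising over $\nu$ proves the lower bound.

As $\X$ is compact, a local upper bound suffices. Let $a<\IF(g)$, and choose a neighbourhood $U$ of $g$ such that $H(\nu|\mu)>a$ whenever $\nu\in\Pc$ and $F_\nu\in U$. By Lemma \ref{lem:entropy}, $P(F_n\in\A)\leq e^{-na}$ for every linear class $\A\subset U$. Take $V,R,C,m$ from Proposition \ref{prop:cover}. If $d=1$, then $P(F_n\in V)\leq2e^{-na}$.

Otherwise assume (M). Subdifferentials of finite convex functions add, so $\osc_R(F_n)\leq\max_iD_R(X_i)$. Taking $D=e^{\gamma n}$ and using Markov's inequality, we have for all $\gamma,p>0$
\begin{align*}
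P(F_n\in V)\leq nE\big(D_R(X)^p\big)e^{-p\gamma n}+Ce^{m\gamma n}e^{-na}.
\end{align*}
Hence $\limsup n^{-1}\log P(F_n\in V)\leq\max(-p\gamma,\,m\gamma-a)$. Let $p\to\infty$ and then $\gamma\to0$.
\end{proof}

\subsection*{Section \ref{sec:min}}

\begin{proof}[{\bf Lemma \ref{lem:graph}. Closed graph}]
Let $g_k\to g$ and $\theta_k\to\theta$ with $\theta_k\in M(g_k)$. If $\theta\in\R^d$, then eventually $\theta_k$ is a fixed point of $P_{g_k}$, so that $|P_{g_k}(0)|\leq2|\theta_k|$ by (F1). Thus $g\neq\dagger$ and $P_g(\theta)=\theta$, which gives $\theta\in M(g)$.

Now let $\theta=\infty$, and suppose that $\infty\notin M(g)$. Then $g\in\X_0$, and its minimisers form a non-empty subset of some open ball $B$. Choose constants as in (F2). There are points $y_k$, converging to a minimiser of $g$, with $g_k(y_k)\to\min g$. Moreover
\begin{align*}
\liminf_{k\to\infty}\min_{\partial B}g_k\geq\min_{\partial B}g>\min g.
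\end{align*}
For large $k$, convexity therefore gives $g_k>g_k(y_k)$ outside $B$. So $g_k$ has minimisers and they all lie in $B$, contradicting $\theta_k\to\infty$.

The complement of $\{g:M(g)\subset G\}$ is the projection of a compact part of the graph, which proves the last statement.
\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:ties}. Breaking ties}]
It suffices to find $g'\in\X$ with $M(g')\subset G$ and $\IF(g')<a$. Lemma \ref{lem:graph} and the definition of $\IF$ then supply $\nu$. If $M(g)$ is a single point, take $g'=g$. We may therefore assume that $g\in\X_0$ has more than one minimiser. Choose $\nu_k\in\Pc$ with $F_{\nu_k}\to g$ and $H(\nu_k|\mu)\to\IF(g)$.

Under (U1) this case cannot occur. Let $\theta\neq\theta'$ be minimisers of $g$, and let $p_k,p_k'$ be their images under $P_{F_{\nu_k}}$. Then $p_k\to\theta$ and $p_k'\to\theta'$. The vectors $\xi_k=\theta-p_k$ and $\xi_k'=\theta'-p_k'$ are subgradients of $F_{\nu_k}$ at $p_k$ and $p'_k$, and they tend to zero. Put
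\begin{align*}
\Delta_k(x)=f(p_k,x)+f(p_k',x)-2f\big((p_k+p_k')/2,x\big)\geq0.
\end{align*}
The subgradient inequalities give $\nu_k(\Delta_k)\leq(\xi_k-\xi_k')\cdot(p_k-p_k')/2\to0$. On the other hand, $\Delta_k$ converges pointwise to a function $\Delta$ that is $\mu$-almost surely positive by (U1). Applying \eqref{eq:DV} with $\phi=-t\Delta_k$ and letting $k\to\infty$ gives $a\geq-\log\mu(e^{-t\Delta})$. This fails for large $t$.

Under (U2), note that the open set $G$ meets the closure of the set of minimisers of $g$, so it contains a minimiser $\theta\in\R^d$. Let $\rho\in\Pc$ be such that $\theta$ is the unique minimiser of $F_\rho$. For $t\in(0,1)$, the function $g'=(1-t)g+tF_\rho$ has $M(g')=\{\theta\}$. As $F_\rho$ is continuous, (F2) shows that the risks under $(1-t)\nu_k+t\rho$ converge to $g'$. By convexity of relative entropy, $\IF(g')\leq(1-t)\IF(g)+tH(\rho|\mu)$, which is less than $a$ for small $t$.
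\end{proof}

\begin{proof}[{\bf Proposition \ref{prop:rate}. Characterization of the rate function}]
Let $\tilde I(\theta)=\inf\{\IF(g):\theta\in M(g)\}$. By Lemma \ref{lem:graph} and compactness, $\tilde I$ is lower semicontinuous.

We first show that $I\leq\tilde I$. Let $\theta\in\R^d$, let $a>\tilde I(\theta)$, and let $G$ be an open ball about $\theta$. By Proposition \ref{prop:ties}, there is $\nu\in\Pc$ with $H(\nu|\mu)<a$ such that $F_\nu$ has a minimiser $\theta'\in G$. Dominated convergence gives $\nu(f'(\theta',\cdot\,;v))\geq0$ for every $v$, so $\Psi(\theta')<a$ by \eqref{eq:DV}. As $G$ is arbitrary, $I(\theta)\leq a$. Applying Proposition \ref{prop:ties} with $G=\Rh\setminus B_R$ gives $I(\infty)\leq\tilde I(\infty)$ in the same way.

For the reverse inequality on $\R^d$, it suffices by lower semicontinuity to prove that $\tilde I\leq\Psi$. Fix $\theta$ and $a>\Psi(\theta)$, and write $\phi_v=f'(\theta,\cdot\,;v)$. Each $\phi_v$ is bounded on each $E_j$. Using \eqref{eq:DV} and the laws proportional to $e^{\phi_v}1_{E_j}\,d\mu$, we find that
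\begin{align*}
\inf_{\nu\in\Pc}\big(H(\nu|\mu)-\nu(\phi_v)\big)=-\log\mu(e^{\phi_v})\leq\Psi(\theta).
\end{align*}
The bracketed expression is finite, convex in $\nu$, and concave and continuous in $v$. By the minimax theorem \cite{Fan}, the infimum over $\Pc$ commutes with the maximum over the compact convex set $B_L$. So for every integer $L$ there is $\nu_L\in\Pc$ with
\begin{align*}
H(\nu_L|\mu)-\nu_L(\phi_v)<a\quad\text{for all }v\in B_L.
\end{align*}
Taking $v=0$ gives $H(\nu_L|\mu)<a$. Positive homogeneity in $v$ and convexity of $f$ give
\begin{align*}
F_{\nu_L}(\theta+v)-F_{\nu_L}(\theta)\geq\nu_L(\phi_v)\geq-a|v|/L\quad\text{for all }v\in\R^d.
\end{align*}
It follows that $|P_{F_{\nu_L}}(\theta)-\theta|\leq2a/L$. Any subsequential limit $g$ of $\{F_{\nu_L}\}$ thus lies in $\X_0$ and satisfies $P_g(\theta)=\theta$ and $\IF(g)\leq a$. Hence $\tilde I(\theta)\leq a$.

Finally, let $a>I(\infty)$. For each integer $R$, choose $\nu_R\in\Pc$ with $H(\nu_R|\mu)<a$ and $M(F_{\nu_R})\cap B_R=\emptyset$. A subsequential limit $g$ of $\{F_{\nu_R}\}$ has $\IF(g)\leq a$, and $\infty\in M(g)$ by Lemma \ref{lem:graph}. So $\tilde I(\infty)\leq a$.
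\end{proof}

\begin{proof}[{\bf Theorem \ref{thm:M}. LDP for M-estimators}]
Let $C\subset\Rh$ be closed. If $\hat\theta_n\in C$, then $F_n$ lies in $\{g:M(g)\cap C\neq\emptyset\}$, which is closed by Lemma \ref{lem:graph}. The infimum of $\IF$ over that set is $\inf_CI$ by Proposition \ref{prop:rate}, so Theorem \ref{thm:F} gives the upper bound.

Let $G$ be open and $a>\inf_GI$. By Propositions \ref{prop:ties} and \ref{prop:rate}, the open set $\{g:M(g)\subset G\}$ contains some $F_\nu$ with $H(\nu|\mu)<a$. If $F_n$ lies in that set, then $\hat\theta_n\in G$. Hence $\liminf n^{-1}\log P(\hat\theta_n\in G)\geq-a$ by Theorem \ref{thm:F}.
\end{proof}

\subsection*{Section \ref{sec:examples}}

\begin{proof}[{\bf Theorem \ref{thm:fail}. Failure of the LDP for least squares}]
We first fix the constants. Let $\beta=p+1$, $t=8\beta+6$ and $\theta^*=(1/2,0)$. Choose $\sigma>0$ so small that $c=1-t\sigma^2/2$ satisfies
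\begin{align*}
c\geq\frac12,\qquad\frac{t}{8c}\leq\beta+\frac78,\qquad\frac{tc}{4}>2\beta+\frac{11}8.
\end{align*}
Let $K$ be an open ball about $\theta^*$ on which $\theta_1\geq1/3$ and $tc\theta_1^2\geq2\beta+11/8$. Let $K'\subset K$ be a closed ball of positive radius about $\theta^*$. Choose an integer $n_1\geq3$ so large that $\eta=\sum_{n\geq n_1}(e^{-\beta n}+13e^{-n/8})$ satisfies
\begin{align*}
\eta\leq1/16\quad\text{and}\quad e^{-2\beta-11/8}+\eta\leq e^{-2\beta-5/4}.
\end{align*}
Integers $n_1<n_2<\cdots$ will be chosen recursively below.

\emph{The law.} Put $w_0=1$ and, for $k\geq1$,
\begin{align*}
w_k=e^{-\beta n_k},\qquad N_k=\lceil e^{n_k}\rceil,\qquad b_k=\sqrt{n_k/2}.
\end{align*}
An observation has level $k\geq0$ with probability $w_k/Z$, where $Z=\sum_kw_k\leq e^{1/16}$. At level $0$, let $X=(1,0)$ and $y=0$. At level $k\geq1$, draw a cluster $s$ uniformly from $\{1,\ldots,N_k\}$ and an independent uniform sign $\tau$, and let
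\begin{align*}
X=b_k(s+\tau,\ n_kN_k),\qquad y=\tau b_k.
\end{align*}
In both cases $Y=y+\sigma\xi$, with $\xi$ an independent standard normal variable. Call this law $\mu$. Let $\mu_k$ be the law conditioned on the level being at most $k$, which depends only on $n_1,\ldots,n_k$.

Level $k$ contributes $O(n_k^{3p/2}e^{-n_k})$ to $E|X|^p$, so that moment is finite. Also $Ee^{y^2}<\infty$, so $Y$ is sub-Gaussian. To check (U2) at $\theta$, let $X$ be equally likely to be $(1,0)$ or one fixed design point of level $1$, and let $Y$ be conditionally normal with mean $\theta\cdot X$ and variance $\sigma^2$. This law has finite entropy relative to $\mu$ and to each $\mu_k$, $k\geq1$, and its risk is uniquely minimised at $\theta$.

\emph{A lower bound at the times $n_k$.} Write $n,N,b$ for $n_k,N_k,b_k$. Consider the event that the first two observations have level $k$, a common cluster $s$ and signs $+1$ and $-1$ respectively, while the other $n-2$ have level $0$. Its probability is $Z^{-n}w_k^2/(4N)$. On this event, with $r=b(s\theta_1+nN\theta_2)$,
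\begin{align*}
nF_n(\theta)=\big(r+b(\theta_1-1)-\sigma\xi_1\big)^2+\big(r-b(\theta_1-1)-\sigma\xi_2\big)^2+\sum_{i=3}^n(\theta_1-\sigma\xi_i)^2.
\end{align*}
The unique minimiser has $r=\sigma(\xi_1+\xi_2)/2$ and
\begin{align*}
\theta_1=\frac{n+b\sigma(\xi_1-\xi_2)+\sigma\sum_{i=3}^n\xi_i}{2n-2},\qquad
\theta_2=\frac{r/b-s\theta_1}{nN}.
\end{align*}
As $k\to\infty$, it converges to $\theta^*$ in conditional probability. So, however the $n_k$ are chosen, every neighbourhood $G$ of $\theta^*$ satisfies
\begin{align}\label{eq:cheap}
\limsup_{n\to\infty}\frac1n\log P(\hat\theta_n\in G)\geq-\Big(2\beta+\frac{17}{16}\Big).
\end{align}

\emph{An upper bound for $\mu_k$.} Fix $\theta\in K$, and put $u=\theta\cdot X$ and $v=-t\theta/2$. The derivative of the loss at $\theta$ in the direction $v$ is $tu(Y-u)$. Averaging its exponential over $\xi$ gives $\exp(t(uy-cu^2))$.

At level $0$, this equals $\exp(-tc\theta_1^2)\leq e^{-2\beta-11/8}$. At level $j\geq1$, it is at most $1$ unless $|u|\leq2b_j$, and it never exceeds
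\begin{align*}
\exp\big(tb_j^2/(4c)\big)\leq e^{(\beta+7/8)n_j}.
\end{align*}
For a fixed sign, raising $s$ by one raises $u$ by $b_j\theta_1\geq b_j/3$, so at most $13$ clusters have $|u|\leq2b_j$. The normalising constant of $\mu_k$ is at least $1$, and therefore
\begin{align*}
\mu_k\big(e^{tu(Y-u)}\big)\leq e^{-2\beta-11/8}+\sum_{j=1}^kw_j\Big(1+13e^{-n_j}e^{(\beta+7/8)n_j}\Big)\leq e^{-2\beta-5/4}.
\end{align*}
Thus, for the law $\mu_k$, we have $\Psi\geq2\beta+5/4$ on the open set $K$, and hence $I\geq2\beta+5/4$ there. Under $\mu_k$ the covariates are bounded, so (M) holds. By Theorem \ref{thm:M}, there is $m_k>n_k$ such that
\begin{align*}
\mu_k^{\otimes m_k}(\hat\theta_{m_k}\in K')\leq e^{-(2\beta+9/8)m_k}.
\end{align*}

\emph{Conclusion.} Choose $n_{k+1}>m_k$ so large that $m_k\sum_{n\geq n_{k+1}}e^{-\beta n}\leq e^{-(2\beta+9/8)m_k}$. The left hand side bounds the probability under $\mu$ that any of $m_k$ observations has level greater than $k$. Hence $P(\hat\theta_{m_k}\in K')\leq2e^{-(2\beta+9/8)m_k}$ for all $k$.

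If the weak LDP held, its lower bound would force the rate function to be at least $2\beta+9/8$ on the interior of $K'$. Its upper bound, applied to a smaller closed ball about $\theta^*$, would then contradict \eqref{eq:cheap}.
\end{proof}

\subsection*{Section \ref{sec:value}}

\begin{proof}[{\bf Proposition \ref{prop:helly}. Lower tail}]
Suppose that $F_n(\theta_0)<c$ for some $\theta_0\in\Theta$. Put $k_i=\lceil f(\theta_0,X_i)/\eps\rceil$. As $f\geq0$, each $k_i$ lies in $\{0,\ldots,\lceil nc/\eps\rceil\}$. The closed convex sets
\begin{align*}
C_i=\{\theta\in\Theta:f(\theta,X_i)\leq\eps k_i\}
\end{align*}
all contain $\theta_0$. Let $q$ be the point of least norm in their intersection. Then $F_n(q)\leq c+\eps$.

The sets $C_1,\ldots,C_n$ and $\{\theta:|\theta|<|q|\}$ have no common point. By Helly's theorem, some $d+1$ of them have none, and the last set must be one of these. So there is $S\subset\{1,\ldots,n\}$ with $|S|=d$ such that $q$ is the point of least norm in $\bigcap_{i\in S}C_i$.

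Now fix $S$ and integers $k=(k_i)_{i\in S}$ in the above range. Define $q_{S,k}$ to be the point of least norm in $\bigcap_{i\in S}C_i$, or a fixed point of $\Theta$ if that set is empty. It is a measurable function of $(X_i)_{i\in S}$ \cite[Chapter 14]{RW}, and so is independent of the other observations. We have shown that $V_n<c$ implies
\begin{align*}
\sum_{i\notin S}f(q_{S,k},X_i)\leq n(c+\eps)
\end{align*}
for one of at most $n^d(nc/\eps+2)^d$ pairs $(S,k)$. Condition on $(X_i)_{i\in S}$ and sum over the pairs.
\end{proof}

\begin{proof}[{\bf Lemma \ref{lem:lln}. Strong law}]
We use induction on $d$, the case $d=0$ being the ordinary strong law. Fix $\theta_0\in\Theta$ and consider the closed convex set $L=\{\theta\in\Theta:F_\nu(\theta)\leq F_\nu(\theta_0)\}$.

Suppose that $L$ lies in an open ball $B$. By \eqref{eq:ulln}, eventually $F_n>F_n(\theta_0)$ on $\Theta\cap\partial B$. Convexity then shows that $V_n$ is the infimum of $F_n$ over $\Theta\cap B$, and this converges to $V(\nu)$ by \eqref{eq:ulln}.

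Otherwise $L$ contains a ray $\{\theta_0+sw:s\geq0\}$, and $\Theta+sw\subset\Theta$ for all $s\geq0$ \cite[Theorems 8.3, 8.4]{Rock}. A convex function on a ray is either non-increasing or tends to $+\infty$. As $f\geq0$ and $F_\nu$ is bounded on this ray, Fatou's lemma shows that $f(\cdot,x)$ is non-increasing on it for $\nu$-almost every $x$. It is then non-increasing in the direction $w$ from every starting point \cite[Theorem 8.6]{Rock}. For such $x$, define
\begin{align*}
\tilde f(\theta,x)=\lim_{s\to\infty}f(\theta+sw,x)\quad\text{for }\theta\in w^\perp,
\end{align*}
and set $\tilde f=0$ for all other $x$. This is a convex loss in dimension $d-1$ with $0\leq\tilde f\leq f$.

Let $\tilde\Theta$ be the closure of the orthogonal projection of $\Theta$ onto $w^\perp$. Finite convex functions are continuous, so replacing $(f,\Theta)$ by $(\tilde f,\tilde\Theta)$ almost surely leaves $V_n$ unchanged. By dominated convergence, it also leaves $V(\nu)$ unchanged. The induction hypothesis completes the proof.
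\end{proof}

\begin{proof}[{\bf Theorem \ref{thm:V}. LDP for optimal values}]
The lower bound follows from Lemma \ref{lem:lln} and the first part of Lemma \ref{lem:entropy}. As $[0,\infty]$ is compact, it remains to prove the local upper bound at each $c$. Let $a<J(c)$ and $\Pc_a=\{\nu\in\Pc:H(\nu|\mu)\leq a\}$, which is a convex set.

The set $V(\Pc_a)$ is an interval, possibly empty. Indeed, for $\nu_0,\nu_1\in\Pc_a$, the function $s\mapsto V((1-s)\nu_0+s\nu_1)$ is a finite infimum of affine functions. It is thus concave and upper semicontinuous on $[0,1]$, and hence continuous. As $a<J(c)$, the point $c$ is not in the closure of $V(\Pc_a)$. So one of the following two cases holds.

In the first case, there is a finite $c'<c$ with $V(\nu)<c'$ for all $\nu\in\Pc_a$. Applying Lemma \ref{lem:entropy} to the linear class $\{h:h\geq c'\text{ on }\Theta\}$ gives $P(V_n\geq c')\leq e^{-na}$.

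In the second case, $c$ is finite and there is $\eps>0$ with $V(\nu)>c+3\eps$ for all $\nu\in\Pc_a$. For each $\theta\in\Theta$, Lemma \ref{lem:entropy} applied to $\{h:h(\theta)\leq c+3\eps\}$ gives $P(F_{n-d}(\theta)\leq c+3\eps)\leq e^{-(n-d)a}$. For large $n$ we have $n(c+2\eps)\leq(n-d)(c+3\eps)$, so Proposition \ref{prop:helly} yields
\begin{align*}
P(V_n<c+\eps)\leq n^d\Big(\frac{n(c+\eps)}{\eps}+2\Big)^de^{-(n-d)a}.
\end{align*}
In either case, $c$ has a neighbourhood $G$ with $\limsup n^{-1}\log P(V_n\in G)\leq-a$.
\end{proof}

\end{document}
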